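\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{\textbf{Sharp Asymptotics for the Square Variation of Partial Sum Processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V_N$ be the maximum of $\sum_I|\sum_{i\in I}X_i|^2$ over partitions of $[N]$ into intervals, where the $X_i$ are i.i.d.\ with mean zero and variance one. Lewko and Lewko proved that $V_N\sim 2N\ln\ln N$ almost surely when a moment of order $2+\delta$ is finite, and left open whether that hypothesis is needed. We remove it. We then show that $V_N/N=2\ln\ln N+3\ln\ln\ln N-\ln\pi+o(1)$ in probability if and only if $\E[X_1^2;|X_1|>x]=o(1/\ln\ln x)$. The same condition is necessary and sufficient for an almost sure expansion with error $o(N)$, from which we obtain an integral test. Under a moment of order $2+\delta$, the fluctuations of $V_N$ have size $N/\ln N$ and are asymptotically stable of index one.
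\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be independent, identically distributed real random variables with partial sums $S_N$. If $X$ has mean zero and variance $\sigma^2$, the law of the iterated logarithm \cite{HW} says that $\limsup S_N^2/(2N\ln\ln N)=\sigma^2$ almost surely. The square variation measures the oscillation of the sums at all places and scales at once. With $S_I=\sum_{i\in I}X_i$, and $\mathcal P_N$ the set of partitions of $[N]=\{1,\ldots,N\}$ into intervals, it is
\[V_N=\max_{\mathcal I\in\mathcal P_N}\sum_{I\in\mathcal I}S_I^2.\]
Lewko and Lewko \cite{LL} proved that $V_N\sim2\sigma^2N\ln\ln N$ almost surely if $\E|X|^{2+\delta}<\infty$ for some $\delta>0$. They left open whether this assumption can be dropped. Our first theorem finds the limit for every distribution.

\begin{theorem}\label{t1}
Almost surely,
\[\lim_{N\to\infty}\frac{V_N}{2N\ln\ln N}=\begin{cases}\E X^2&\text{if }\E X^2<\infty\text{ and }\E X=0,\\ \infty&\text{otherwise.}\end{cases}\]
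\end{theorem}

We next determine $V_N$ up to $o(N)$. Define
\[f(N)=2\ln\ln N+3\ln\ln\ln N-\ln\pi,\qquad G_N=\max_{I\subseteq[N]}\big(S_I^2-f(N)|I|\big).\]
The maximum is over single intervals, including the empty one, so $G_N\ge0$.

\begin{theorem}\label{t2}
Let $\E X=0$ and $\E X^2=1$. The following are equivalent:
\begin{itemize}
\item[(a)] $\E[X^2;|X|>x]=o(1/\ln\ln x)$ as $x\to\infty$;
\item[(b)] $V_N/N-f(N)\to0$ in probability;
\item[(c)] $V_N=Nf(N)+G_N+o(N)$ almost surely.
\end{itemize}
\end{theorem}

Condition (a) holds whenever $\E[X^2\ln\ln(3+|X|)]<\infty$. By (c), every almost sure fluctuation of order $N$ or more is produced by one interval. This leads to the following test.

\begin{theorem}\label{t3}
Let $\E X=0$ and $\E X^2=1$, and assume (a). Then $\liminf(V_N/N-f(N))=0$ almost surely. For nondecreasing $y\ge1$, the probability that $V_N>N(f(N)+y(N))$ infinitely often is $0$ or $1$ according as
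\begin{equation}\label{series}
\sum_{N\ge2}\frac{e^{-y(N)/2}}{y(N)\,N\ln N}
\end{equation}
converges or diverges. In particular, almost surely,
\[\liminf_{N\to\infty}\frac{V_N-2N\ln\ln N}{N\ln\ln\ln N}=3,\qquad\limsup_{N\to\infty}\frac{V_N-2N\ln\ln N}{N\ln\ln\ln N}=5.\]
\end{theorem}

Under the original hypothesis of \cite{LL} we also find the limiting distribution.

\begin{theorem}\label{t4}
Let $\E X=0$, $\E X^2=1$ and $\E|X|^{2+\delta}<\infty$ for some $\delta>0$. There are constants $m_N$ such that $(V_N-m_N)/(N/\ln N)$ converges in distribution to the stable law with characteristic function $\exp(-\pi|t|-2it\ln|t|)$.
\end{theorem}

Theorem \ref{t2} gives $m_N=Nf(N)+o(N)$. We do not determine $m_N$ more precisely, and we do not claim that the moment condition in Theorem \ref{t4} is optimal.

\subsection{Previous Work}

Taylor \cite{T} found the exact variation of Brownian paths, with the gauge $u^2/(2\ln\ln(1/u))$. For partial sums, Qian \cite{Q} showed under moment assumptions that $V_N$ has order $N\ln\ln N$ in probability. The strongest result we know of is that of \cite{LL}. Besides the almost sure statement above, it gives $V_N/(2N\ln\ln N)\to\sigma^2$ in probability when only the variance is finite. We are not aware of earlier work on the lower order terms.

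Separating the intervals with unusually large increments from the rest is the strategy of \cite{T,LL}. To count such intervals exactly we use a Pickands-type theorem for Brownian increments \cite{A,CL,K}. We pass to partial sums by Skorokhod's embedding \cite{Sk}, as Strassen \cite{St} did for the law of the iterated logarithm. Condition (a) is the one Einmahl \cite{E} found to be necessary and sufficient for the Darling--Erd\H os theorem. In Lemma \ref{strong} we use the principle, going back to Feller \cite{F}, that large summands and large Gaussian deviations rarely occur together. The main new step is a recursion over scales for the mean of the variation (Lemma \ref{mean}).

\subsection{Notation}

We write $\ln_2=\ln\ln$ and $\ln_3=\ln\ln\ln$, each replaced by $1$ where it is undefined or less than $1$. The symbol $\log$ means the logarithm to base $2$. For an integer interval $J$, $V(J)$ is the square variation of $(X_i)_{i\in J}$. It is superadditive in $J$, and its square root is a seminorm of the sequence. Intervals are \emph{non-overlapping} if their interiors are disjoint. The constants $C,c>0$ may depend on the law of $X$ and on parameters that have been declared fixed.

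\section{The Brownian Case}

Let $B$ be a standard Brownian motion. For $I=[s,t]$ put $B_I=B(t)-B(s)$ and $\xi_I=B_I/\sqrt{|I|}$. For $\eta>0$ let
\[W_\eta(J)=\sup\sum_I(|B_I|-\eta)_+^2,\]
where the supremum is over finite families of non-overlapping subintervals of $J$. This is superadditive in $J$. We call $B_I^2-\lambda|I|$ the \emph{gain} of $I$ at level $\lambda$. For a set $\K$ of intervals, put
\[\Gamma_\lambda(\K)=\sup_{I\in\K}(B_I^2-\lambda|I|)_+,\qquad M(\K)=\sup_{I\in\K}\xi_I^2.\]
We write $\Gamma_\lambda(t)$ when $\K$ consists of all subintervals of $[0,t]$. The goal of this section is the following.

\begin{theorem}\label{bm}
Fix $\eps,A>0$. Let $T=2^n$ and $\lambda=f(T)$, and let $\eta$ be a power of two with $|\log\eta|\le2\sqrt n$.
\begin{itemize}
\item[(i)] With probability $1-O(n^{-A})$, $\;W_\eta(I)\ge(\lambda-\eps)|I|-Tn^{-A}$ for all $I\subseteq[0,T]$.
\item[(ii)] With probability $1-O(n^{-3/2})$, $\;W_\eta[0,t]\le\lambda t+\Gamma_\lambda(t)+\eps T$ for all $t\le T$.
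\end{itemize}
\end{theorem}

We first estimate the gains, then compute the mean of $W_1$, and finally deduce the theorem. The function $f$ enters through the relation
\begin{equation}\label{ode}
g(f(T))\sim\frac2{\ln T}\sim Tf'(T),\qquad\text{where } g(u)=\frac{u^{3/2}e^{-u/2}}{\sqrt{2\pi}}.
\end{equation}

\subsection{The Exceptional Intervals}

Identify $[s,t]$ with the point $(s,t)$ and let $d\mu=ds\,dt/(t-s)^2$. A \emph{region} is a compact, Jordan measurable subset of $\{s<t\}$ of positive area.

\begin{lemma}[\cite{CL}; in this form, {\cite[Section 2]{K}}]\label{pick}
For every region $\K$, as $u\to\infty$,
\[\PP\big[\sup_{I\in\K}\xi_I>\sqrt u\big]\sim\tfrac14\mu(\K)g(u).\]
\end{lemma}

The law of the field $\xi$ is invariant under translations and dilations of time. Its correlations are $|I\cap I'|/\sqrt{|I||I'|}\ge0$. Suppose that $\K,\K'$ lie in affine images of a fixed region, and that all correlations between them are at most $r<1$. The fields $\pm\xi_I\pm\xi_{I'}$ have variance at most $2+2r$, so Borell's inequality \cite{Led} gives
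\begin{equation}\label{pair}
\PP[M(\K)>u,\ M(\K')>u]\le\exp\big(-(1+o(1))u/(1+r)\big).
\end{equation}
The same argument for $\xi_I-\xi_{I'}$, which has variance at most $2$, shows that exceedances of both signs in one region are negligible. Hence
\begin{equation}\label{two}
\PP[M(\K)>u]\sim\tfrac12\mu(\K)g(u).
\end{equation}

A \emph{box of scale $\ell$} is a set $\mathcal Q=\{s_0\le s\le s_0+\ell,\ \ell\le t-s\le2\ell\}$. For $\lambda\ge6$ and $z\ge0$ we have $g(\lambda+z)\le g(\lambda)e^{-z/4}$. So \eqref{two} gives
\begin{equation}\label{box}
\PP[\Gamma_\lambda(\mathcal Q)>x]\le Cg(\lambda)e^{-x/(8\ell)}\qquad(x\ge0).
\end{equation}
The subintervals of $[0,T]$ are covered by $2^k$ boxes of each scale $2^{-k}T$. The set $\mathcal X_T=\{0\le s\le T\le t\le2T\}$ is covered by $O(1)$ boxes of each such scale. Summing \eqref{box}, we get for $x,q>0$
\begin{equation}\label{tail}
\PP[\Gamma_\lambda(T)>xT]\le Cg(\lambda)x^{-1}e^{-x/16},\qquad\E\,\Gamma_\lambda(\mathcal X_T)^q\le C_qT^qg(\lambda).
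\end{equation}

\begin{lemma}\label{gain}
Fix a region $\K$ and $x>0$. As $\lambda\to\infty$,
\[\PP[\Gamma_\lambda(\K)>x]\sim\frac{g(\lambda)}2\int_\K e^{-x/(2|I|)}d\mu,\qquad\E\,\Gamma_\lambda(\K)\sim g(\lambda)\int_\K|I|\,d\mu.\]
The first relation also holds for the set of all subintervals of $[0,1]$. The second also holds for $\mathcal X_1$, where the integral equals $2\ln2$.
\end{lemma}

\begin{proof}
The event in question is that $\xi_I^2>\lambda+x/|I|$ for some $I\in\K$. Note that $g(\lambda+z)\sim g(\lambda)e^{-z/2}$ for bounded $z$. For the upper bound, cover $\K$ by small squares and apply \eqref{two} to each. For the lower bound, nearly fill $\K$ with finitely many disjoint small closed squares. Correlations between different squares are bounded away from $1$, so by \eqref{pair} the pair terms in Bonferroni's inequality are $o(g(\lambda))$.

Integrating in $x$, with domination from \eqref{box}, gives the second relation. For the two extensions, \eqref{box} shows that intervals shorter than $\gamma$ contribute at most $g(\lambda)$ times a quantity that tends to $0$ with $\gamma$.
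\end{proof}

\begin{lemma}\label{many}
Fix an integer $a\ge8$. Let $1\le m\le\sqrt\lambda$, and let $\mathcal A$ be the set of $I\subseteq[0,1]$ with $|I|\ge a^{-m}$. Then $\E\,\Gamma_\lambda(\mathcal A)\ge(\ln a-2-o(1))\,m\,g(\lambda)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
The region $\K=\{I\subseteq[0,1]:|I|\ge2/a\}$ has $\int_\K|I|\,d\mu>\ln a-2$. Place an affine copy of it in each $a$-adic subinterval of $[0,1]$ of generations $0,\ldots,m-1$. Let $\Gamma^1,\Gamma^2,\ldots$ be the values of $\Gamma_\lambda$ on these copies. Then
\[\Gamma_\lambda(\mathcal A)\ge\sum_i\Gamma^i-\sum_{i\ne j}\Gamma^i\,\I_{\Gamma^j>0}.\]
By scaling, the first sum has mean $m\,\E\Gamma_\lambda(\K)$, to which Lemma \ref{gain} applies. Intervals from different copies are either non-overlapping or differ in length by a factor of at least $2$. So \eqref{pair} applies with $r=2^{-1/2}$. By H\"older's inequality with exponents $20$ and $20/19$, the second sum has mean $O(a^{2m}e^{-0.55\lambda})=o(g(\lambda))$.
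\end{proof}

\subsection{The Mean}

Write $W=W_1$ and $w(b)=\E W[0,b]/b$. This is finite, because a non-overlapping family has at most two members in a box, and a box of scale $\ell$ has $\E\sup(|B_I|-1)_+^2\le\E\sup B_I^4\le C\ell^2$.

Suppose $[0,T]$ is cut into $K$ blocks of length $b$. Let $Z^-(I)$ be the sum of $W$ over the blocks contained in $I$, and $Z^+(I)$ the sum over the blocks that overlap $I$.

\begin{lemma}\label{conc}
Let $\lambda$ be large and $K\le\exp(\lambda^{3/2})$. Outside an event of probability $e^{-\lambda^2/3}$, all $I\subseteq[0,T]$ satisfy
\begin{align*}
Z^+(I)&\le(\lambda+1/\lambda)|I|+3\lambda^4b&&\text{if }w(b)\le\lambda,\\
Z^-(I)&\ge(\lambda-1/\lambda)|I|-3\lambda^4b&&\text{if }w(b)\ge\lambda.
\end{align*}
\end{lemma}

\begin{proof}
Let $Z$ be the sum of $W$ over a run of consecutive blocks of total length $L$. Adding a function $h$ to $B$ changes $\sqrt Z$ by at most $\sqrt b\,\|h'\|_2$, since $h_I^2\le b\int_Ih'^2$ for an interval $I$ inside a block. The Gaussian Poincar\'e and concentration inequalities \cite{Led} give $\operatorname{Var}\sqrt Z\le b$ and then
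\[\PP\big[|\sqrt Z-\sqrt{Lw(b)}|>\lambda\sqrt b\big]\le2e^{-(\lambda-1)^2/2}.\]
Take a union bound over the at most $K^2$ runs. Then square, using $2\lambda\sqrt{b\lambda L}\le L/\lambda+\lambda^4b$. The runs defining $Z^\pm(I)$ have length within $2b$ of $|I|$.
\end{proof}

\begin{lemma}\label{mean}
We have $w(2^n)=f(2^n)+o(1)$.
\end{lemma}

\begin{proof}
Put $w_n=w(2^n)$, $f_n=f(2^n)$ and $e_n=w_n-f_n$, and fix $\kappa>0$. By superadditivity $w_n$ is nondecreasing. By \eqref{ode}, both $f_{n+1}-f_n$ and $g(f_n)\ln2$ are asymptotic to $2/n$.

\emph{Lower estimate.} Fix a power of two $a$ with $(1-2/\ln a)e^{\kappa/2}>1$. Let $\lambda=f_n-\kappa$ and $m=\lfloor\sqrt\lambda\rfloor$, and define $d=d(n)$ by $\lambda^5a^m\le2^d<2\lambda^5a^m$. Then $d\ln2\sim m\ln a$. Cut $[0,T]$, where $T=2^{n+d}$, into blocks of length $b=2^n$. For any interval $I\subseteq[0,T]$, we may use $I$ together with the blocks that do not overlap it. This gives
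\[W[0,T]-Z^+([0,T])\ge(|B_I|-1)_+^2-Z^+(I).\]
The left side is also nonnegative, and its mean is $T(w_{n+d}-w_n)$.

Suppose that $e_n\le-\kappa$. On the event of Lemma \ref{conc}, $Z^+(I)\le(\lambda+4/\lambda)|I|$ whenever $|I|\ge Ta^{-m}$. Also $(|x|-1)_+^2\ge(1-b^{-1/2})x^2-b^{1/2}$. So on that event the left side is at least $(1-b^{-1/2})\Gamma_{\lambda+5/\lambda}(\{|I|\ge Ta^{-m}\})$. By Cauchy--Schwarz, the complementary event costs only $O(Te^{-\lambda^2/6})$ in the mean. Lemma \ref{many} now gives
\[w_{n+d}-w_n\ge(1-2/\ln a-o(1))\,e^{\kappa/2}\,\frac{2d}n.\]
Thus for large $n$, $e_n\le-\kappa$ implies $e_{n+d}\ge e_n+cd/n$. In every case $e_{n+j}\ge e_n-3j/n$. Along the iterates of $n\mapsto n+d(n)$, the numbers $d/n$ tend to zero and have infinite sum. Hence $\liminf e_n\ge-\kappa$. Since $\kappa$ is arbitrary, $\liminf e_n\ge0$.

\emph{Upper estimate.} Now let $T=2^n$ and $D=W[0,2T]-W[0,T]-W[T,2T]$, so that $\E D=2T(w_{n+1}-w_n)$. At most one member $[s,t]$ of a family has $T$ in its interior. Also $W[0,s]\le W[0,T]-W[s,T]$, and similarly on the right. Therefore
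\begin{equation}\label{defect}
D\le\sup_{[s,t]\in\mathcal X_T}\big(B_{[s,t]}^2-W[s,T]-W[T,t]\big)_+.
\end{equation}
Put $d=\lceil4\log n\rceil$ and $\lambda=\min(w_{n-d},f_n+\kappa)$. The lower estimate shows that $\lambda\ge f_n-o(1)$. Apply Lemma \ref{conc} on $[0,2T]$ with $b=2^{n-d}$. On its event, $D\le\Gamma_{\lambda-1/\lambda}(\mathcal X_T)+3\lambda^4b$. Off it we use $D\le4\max_{[0,2T]}B^2$. By Lemma \ref{gain},
\[w_{n+1}-w_n\le(1+o(1))g(\lambda)\ln2+O(n^{-3}).\]
In particular $w_{n+1}-w_n=O(1/n)$, so $w_{n-d}=w_n-o(1)$. If $n$ is large and $e_n\ge2\kappa$, it follows that $\lambda=f_n+\kappa$, and hence that $e_{n+1}\le e_n-c/n$. Since $e_{n+1}\le e_n+O(1/n)$ always, $\limsup e_n\le2\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{bm}}

Brownian scaling replaces $(\eta,T)$ by $(1,T/\eta^2)$, and $f(T/\eta^2)=\lambda+o(1)$. After adjusting $\eps$ and $A$, we may therefore take $\eta=1$. All blocks below have dyadic length $b\ge T/n^{O(1)}$, so $w(b)=\lambda+o(1)$ by Lemma \ref{mean}. Part (i) is Lemma \ref{conc} at level $\lambda-\eps/2$, with about $n^{A+1}$ blocks.

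For (ii), let $K\in[\lambda^5,2\lambda^5)$ be a power of two. Use coarse blocks of length $T/K$ and fine blocks of length $T/K^2$. By Lemma \ref{conc}, with probability $1-O(n^{-2})$ we have for all $t$ and $I$
\[Z^+_{\rm coarse}([0,t])\le\lambda t+3\eps T,\qquad Z^-_{\rm fine}(I)\ge(\lambda-2\eps)|I|-\eps T/K.\]
Take a non-overlapping family in $[0,t]$. Call a member \emph{crossing} if its interior contains an endpoint of a coarse block. There are at most $K$ such members. Replace each of them by nearly optimal families in the fine blocks that it contains. Every member of the new family lies in a coarse block, so its sum is at most $Z^+_{\rm coarse}([0,t])$. Hence the sum for the original family is at most
\[Z^+_{\rm coarse}([0,t])+\sum_{I\text{ crossing}}\big(B_I^2-Z^-_{\rm fine}(I)\big)\le\lambda t+6\eps T+\sum_{I\text{ crossing}}(B_I^2-\lambda|I|).\]

By \eqref{tail}, the probability that some subinterval of $[0,T]$ has gain at least $\eps T/K$ is $O(K/n)$. Apply the strong Markov property at the first time $\Gamma_\lambda(\cdot)$ reaches this value. It shows that two non-overlapping such intervals exist with probability $O(K^2/n^2)=O(n^{-3/2})$. When they do not, the last sum is at most $\Gamma_\lambda(t)+\eps T$. As $\eps$ is arbitrary, (ii) follows. \qed

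\section{The Upper Bound}

From now on $\E X=0$ and $\E X^2=1$, unless stated otherwise. Here we prove:

\begin{theorem}\label{ub}
Almost surely, $\limsup V_N/(2N\ln_2N)\le1$.
\end{theorem}

We begin with a form of Skorokhod's embedding that allows truncation. Let $(\alpha,\beta)$ equal $(0,0)$ with probability $\PP[X=0]$, and on $u,v>0$ let it have the law
\[(\E X_+)^{-1}(u+v)\,\PP[-X\in du]\,\PP[X\in dv].\]
A variable that, given $(\alpha,\beta)$, has the mean zero law on $\{-\alpha,\beta\}$ is distributed as $X$ \cite{Sk}. We realize $X$ in this way and put $R=\max(\alpha,\beta)$. Let $\theta$ be the exit time from $(-\alpha,\beta)$ of an independent Brownian motion. Conditionally on $(\alpha,\beta)$, and reading $0/0$ as $0$,
\begin{equation}\label{mom}
\E X^2=\E\theta=\alpha\beta,\qquad\E\theta^2=\tfrac13\alpha\beta(\alpha^2+3\alpha\beta+\beta^2)\le2\alpha\beta R^2,\qquad\E|X|\le2\alpha\beta/R.
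\end{equation}
Put $\rho(x)=\E[\alpha\beta;R>x]=\E[X^2;R>x]$. We have
\[\E[\alpha\beta;\beta>x]=\E[X^2;X>x]+(\E X_+)^{-1}\E[X_-^2]\,\E[X;X>x],\]
and symmetrically for $\alpha$. Therefore
\begin{equation}\label{rho}
\E[X^2;|X|>x]\le\rho(x)\le C\,\E[X^2;|X|>x]\qquad(x\ge1).
\end{equation}

Take independent copies $(\alpha_i,\beta_i)$, independent of $B$, and deterministic \emph{thresholds} $x_i\in(0,\infty]$. Set $\tau_0=0$.
\begin{itemize}
\item If $R_i\le x_i$, let $\tau_i$ be the first time $t\ge\tau_{i-1}$ at which $B(t)-B(\tau_{i-1})\in\{-\alpha_i,\beta_i\}$, and let $X_i$ be that value.
\item If $R_i>x_i$, let $\tau_i=\tau_{i-1}$, and draw $X_i$ from the mean zero law on $\{-\alpha_i,\beta_i\}$ using fresh randomness.
\end{itemize}
The vectors $(\alpha_i,\beta_i,X_i,\tau_i-\tau_{i-1})$ are independent, and each $X_i$ has the required law. Put $X_i'=X_i\I_{R_i\le x_i}$ and $X_i''=X_i-X_i'$. Primes on $S$, $V$ and $G$ refer to these two sequences.

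For $I=(i,j]$ let $\tilde I=[\tau_i,\tau_j]$, so that $S_I'=B_{\tilde I}$. On $[\tau_{i-1},\tau_i]$ the path stays within $x_i$ of $B(\tau_{i-1})$. Note also that \emph{the sequence $X''$ is independent of $B$}.

\begin{lemma}\label{upper}
Fix $\eps>0$ and let $T=2^n$. With probability $1-O(n^{-3/2})$, uniformly in the thresholds, every $N\le T$ with $\tau_N\le T$ satisfies
\[V_N'\le f(T)\tau_N+\Gamma_{f(T)}(\tau_N)+\eps T.\]
\end{lemma}

\begin{proof}
A partition of $[N]$ has at most $N$ members, so $\sqrt{V_N'}\le\sqrt{W_\eta[0,\tau_N]}+\eta\sqrt N$. Take a power of two $\eta\asymp1/n$ and apply Theorem \ref{bm}(ii) with $\eps/2$. By \eqref{tail} we may also assume that $\Gamma_{f(T)}(T)\le nT$. Then $W_\eta[0,T]=O(nT)$, and the terms involving $\eta\sqrt N$ add $o(T)$ to the square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ub}]
Take all $x_i=\infty$. Then $V_N=V_N'$, and $\tau_N/N\to1$ by the strong law. By \eqref{tail} and the Borel--Cantelli lemma, $\Gamma_{f(T)}(T)\le32T\ln_2n$ for all large $T=2^n$. Apply Lemma \ref{upper} with $2N\le T<4N$, and use the Borel--Cantelli lemma again.
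\end{proof}

\section{The Lower Bound}

The lower bound holds on all subintervals simultaneously.

\begin{theorem}\label{lower}
Fix $\eps,A>0$. Let $T=2^n$ and $x=2^{\lceil\sqrt n\rceil}$. With probability $1-O(n^{-A})$, every integer interval $I\subseteq[T]$ satisfies
\[V(I)\ge\big((1-\rho(x))f(T)-\eps\big)|I|-Tn^{-A}.\]
\end{theorem}

\begin{proof}
Take all $x_i=x$. By \eqref{mom} and Kolmogorov's inequality, $|\tau_i-(1-\rho(x))i|\le T^{2/3}$ for all $i\le T$, except with probability $2x^2T^{-1/3}$. Rounding the endpoints of a real interval down to the times $\tau_i$ changes its increment by at most $2x$. Hence $V'(J)\ge W_{2x}(\tilde J)$. Theorem \ref{bm}(i) on $[0,2T]$ now gives, with probability $1-O(n^{-A})$,
\begin{equation}\label{vprime}
V'(J)\ge\big((1-\rho(x))f(T)-\eps\big)|J|-Tn^{-6A}\qquad\text{for all }J\subseteq[T].
\end{equation}

It remains to restore $X''$. Cut $[T]$ into $K\asymp n^{4A}$ blocks of equal length $b$. In each block $J$ choose, by a fixed rule, a partition $\mathcal I$ that is optimal for $X'$. Then
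\[V(J)\ge V'(J)+2C_J,\qquad C_J=\sum_{I\in\mathcal I}S_I'S_I''.\]
Given $B$ and the pairs $(\alpha_i,\beta_i)$, the $X_i''$ are independent with mean zero. So $\E C_J=0$ and
\[\E C_J^2\le\sum_{i\in J}\E\Big[\alpha_i\beta_i\I_{R_i>x}\max_{I\subseteq J}(S_I')^2\Big]\le16b^2.\]
For the last step, note that $X_i'=0$ when $R_i>x$, that the other $X_j'$ are independent of $(\alpha_i,\beta_i)$, and apply Doob's inequality.

The $C_J$ are independent. By Kolmogorov's inequality, all their partial sums are at most $Tn^{-A}/10$ in absolute value, except with probability $O(n^{2A}/K)$. Now add up \eqref{vprime} over the blocks contained in $I$. The two ends of $I$ cost at most $2bf(T)=o(Tn^{-A})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For mean zero and finite positive variance, rescale and combine Theorem \ref{ub} with Theorem \ref{lower}, taking $A=2$, $I=[N]$ and $T/2<N\le T$. The case $X=0$ is trivial. If $X$ has a finite nonzero mean, use $V_N\ge S_N^2$.

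Suppose finally that $\E X^2=\infty$. Let $\mathcal H$ be the $\sigma$-field recording which $X_i$ exceed a level $x$ in absolute value, together with their values. Let $(\tilde X_i)$ be a conditionally independent copy of $(X_i)$ given $\mathcal H$. The differences $Y_i=X_i-\tilde X_i$ are i.i.d., bounded and symmetric. Their variance $s$ is at least $\E[(X_1-X_2)^2;|X_1|,|X_2|\le x]$, which tends to infinity with $x$. Jensen's inequality and the triangle inequality give
\[\PP[V_N\le v]^2\le\E\big[\PP[V_N\le v\mid\mathcal H]^2\big]\le\PP[V_N(Y)\le4v].\]
For $N=2^n$ and $v=\frac s4N\ln_2N$, the right side is $O(n^{-4})$ by Theorem \ref{lower}. By the Borel--Cantelli lemma and monotonicity, $\liminf V_N/(N\ln_2N)\ge s/8$ almost surely. Let $x\to\infty$.
\end{proof}

\section{The Lower Order Terms}

Both Theorem \ref{t2} and Theorem \ref{t3} rest on the next lemma. Write $L_i=\ln_2i$.

\begin{lemma}\label{strong}
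Assume (a), and take $x_i=\sqrt i/L_i$. Almost surely, $\tau_N=N+o(N/L_N)$ and
\[V_N=Nf(N)+\Gamma_{f(N)}(\tau_N)+o(N),\qquad G_N=\Gamma_{f(N)}(\tau_N)+o(N).\]
\end{lemma}

\begin{proof}
\emph{The embedded part.} By (a) and \eqref{rho}, $\E(\tau_i-\tau_{i-1})=1-o(1/L_i)$. By \eqref{mom},
\[\sum_i\frac{L_i^2}{i^2}\E(\tau_i-\tau_{i-1})^2\le2\,\E\Big[\alpha\beta R^2\sum_{i:\,x_i\ge R}\frac{L_i^2}{i^2}\Big]\le C\,\E[\alpha\beta]<\infty.\]
Kolmogorov's strong law gives $\tau_N=N+o(N/L_N)$.

Rounding a subinterval of $[0,\tau_N]$ to the times $\tau_i$ changes its increment by $O(\sqrt N/L_N)$ and its length by $o(N/L_N)$. All increments are $O(\sqrt{NL_N})$ by the law of the iterated logarithm. So $G_N'=\Gamma_{f(N)}(\tau_N)+o(N)$.

In Theorem \ref{lower}, condition (a) gives $\rho(x)f(T)\to0$. Apply that theorem on each side of the interval attaining $G_N$, and apply Lemma \ref{upper}. Almost surely,
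\begin{equation}\label{sandwich}
V_N\ge Nf(N)+G_N-o(N),\qquad V_N'\le Nf(N)+\Gamma_{f(N)}(\tau_N)+o(N).
\end{equation}

\emph{The remaining part.} Let $H_n=\sum_{i\le2^n}|X_i''|$. By \eqref{mom},
\begin{equation}\label{tv}
\sum_n\frac{\E H_n}{2^{n/2}L_{2^n}}\le C\sum_i\frac{\E|X_i''|}{\sqrt i\,L_i}\le C\,\E\Big[\frac{\alpha\beta}R\sum_{i:\,x_i<R}\frac1{\sqrt i\,L_i}\Big]<\infty.
\end{equation}
So $H_n=o(2^{n/2}L_{2^n})$ almost surely. We claim that $V_N''=o(N)$ almost surely.

The same computation gives $\sum_i\E[|X_i|;R_i>\sqrt i]/\sqrt i<\infty$. By Kronecker's lemma, the terms with $R_i>\sqrt i$ have absolute sum $o(\sqrt N)$. The other terms $\hat X_i=X_i\I_{x_i<R_i\le\sqrt i}$ are independent with mean zero, and
\[\sum_i\frac{L_i^{1/2}}i\,\E\hat X_i^2\le C\,\E\big[\alpha\beta(\ln_2R)^{1/2}\ln_3R\big]<\infty,\]
because $\rho(x)=O(1/\ln_2x)$. Let $v_r=\max_{\mathcal I\in\mathcal P_N}(\sum_{I\in\mathcal I}|\sum_{i\in I}\hat X_i|^r)^{1/r}$. L\'epingle's inequality \cite{Lep} states that $\E v_r^2\le C_r\sum_{i\le N}\E\hat X_i^2$ for $r>2$. Summing over dyadic $N$ shows that $v_{8/3}=o(\sqrt NL_N^{-1/4})$ almost surely. Since $v_1=o(\sqrt NL_N)$, H\"older's inequality gives $v_2\le v_1^{1/5}v_{8/3}^{4/5}=o(\sqrt N)$. This proves the claim.

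\emph{Combining the parts.} Let $2^{n-1}<N\le2^n$, and put $T=2^{n+1}$, $L=L_{2^n}$ and $\lambda=f(T)$. If $H_n\le2^{n/2}/L$, the triangle inequality and $V_N'=O(NL)$ give $V_N=V_N'+o(N)$ and $G_N=G_N'+o(N)$. The conclusion then follows from \eqref{sandwich}.

Now consider those $n$ with $H_n>2^{n/2}/L$. The event $F_n=\{\Gamma_{\lambda/8}(T)>T/L^4\}$ has probability $O(n^{-1/9})$ by \eqref{tail}, and it is independent of $H_n$. By Markov's inequality and \eqref{tv},
\[\sum_n\PP[H_n>2^{n/2}/L]\;\PP[F_n]<\infty.\]
So we may assume that $F_n$ fails. In particular $\Gamma_{f(N)}(\tau_N)=o(N)$.

Take a power of two $\eta\asymp1/n$, and let $I$ belong to a partition of $[N]$. If $|\tilde I|\ge T/L^4$, then Theorem \ref{bm}(i), which almost surely applies for all large $n$, gives
\[S_I^2\le2B_{\tilde I}^2+2(S_I'')^2\le(\lambda/4+2)|\tilde I|+2(S_I'')^2\le W_\eta(\tilde I)+2(S_I'')^2.\]
Otherwise $|B_{\tilde I}|=O(\sqrt{N/L^3})$, and
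\[S_I^2\le W_\eta(\tilde I)+2\eta|B_{\tilde I}|+O(\sqrt{N/L^3})\,|S_I''|+(S_I'')^2.\]
Summing over the partition, we obtain
\[V_N\le W_\eta[0,\tau_N]+2\eta\sqrt{NV_N'}+O(\sqrt{N/L^3})H_n+2V_N''.\]
The last three terms are $o(N)$. By Theorem \ref{bm}(ii), the first is at most $Nf(N)+o(N)$. Comparing with \eqref{sandwich} gives $G_N=o(N)$ and $V_N=Nf(N)+o(N)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

If (a) holds, Lemma \ref{strong} gives (c). It also gives (b), since $\Gamma_{f(N)}(2N)/N\to0$ in probability by \eqref{tail}.

If (a) fails, then by \eqref{rho} there are $c>0$ and arbitrarily large $x$ with $\rho(x)\ln_2x\ge c$. For such an $x$, take all thresholds equal to $x$ and let $N=\lfloor\sqrt x\rfloor$. Then $\E\sum_{i\le N}|X_i''|\le2N/x\to0$.

Feige's inequality \cite{Fe} states that a sum of independent nonnegative variables, each with mean at most $1$, is less than its mean plus $1$ with probability at least $1/13$. Thus $\PP[\tau_N<(1-\rho(x))N+1]\ge1/13$. Also $\rho(x)f(N)\ge2c-o(1)$. Lemma \ref{upper} and \eqref{tail} now give
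\[\PP[V_N\le N(f(N)-c)]\ge1/14\]
for infinitely many $N$. This contradicts (b). It also shows that with positive probability the event occurs infinitely often, which contradicts (c) because $G_N\ge0$. \qed

\subsection{Proof of Theorem \ref{t3}}

The lower limit is at least $0$ by (c), and at most $0$ by (b). For the test we need a version of \eqref{two} for thin sets, proved in Appendix \ref{app}.

\begin{lemma}\label{thin}
Uniformly for $u\ge1$ and $1/u\le h\le1$,
\[\PP\big[M(\{0\le s\le h,\ 1\le t-s\le2\})>u\big]\asymp h\,g(u).\]
\end{lemma}

The series \eqref{series} converges for the function $3\ln_3N$. So in the convergent case we may replace $y$ by $\min(y,3\ln_3)$. Once that case is proved, the same replacement is allowed in the divergent case. We therefore assume $y\le3\ln_3$. Put $y_k=y(2^k)$ and $\lambda_k=f(2^k)$. The series converges if and only if $\sum_ke^{-y_k/2}/(ky_k)$ does.

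\emph{Convergence.} Here $z=y_k-2\to\infty$. Suppose $k$ is large and $V_N>N(f(N)+y(N))$ for some $2^k\le N<2^{k+1}$. Use Lemma \ref{strong} and rescale time by $2^{-k}$. We find $I=[s,t]\subseteq[0,3]$ with
\[B_I^2-\lambda_k|I|>z\max(t,1).\]
By \eqref{box}, the probability that this happens with $|I|\le1/4$ is $O(g(\lambda_k)e^{-z})$.

If $|I|\ge1/4$ and $j/z\le s\le(j+1)/z$, the inequality forces $\xi_I^2>\lambda_k+z+j/3$. Apply Lemma \ref{thin} to each of the four dyadic ranges of $|I|$, and sum over $j\ge0$. The total probability is
\[O\big(g(\lambda_k+z)/z\big)=O\big(e^{-y_k/2}/(ky_k)\big).\]
The Borel--Cantelli lemma finishes this case.

\emph{Divergence.} Put $z_k=y_{k+3}$. Let $E_k$ be the event that $\xi_I^2>\lambda_k+z_k+3$ for some $I=[s,t]$ with
\[2^k/z_k\le s\le2^{k+1}/z_k,\qquad2^k\le|I|\le2^{k+1}.\]
Lemma \ref{thin} gives $\sum\PP[E_k]=\infty$. Restrict $k$ to a residue class modulo $3$ on which the sum diverges.

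For $k<l$, the events $E_k$ and $E_l$ are independent if $l-k\ge2+\log z_l$. For the remaining $O(\ln l)$ values of $k$, the correlations are at most $1/2$, so \eqref{pair} gives $\PP[E_k\cap E_l]\le l^{-4/3+o(1)}$. These terms have finite sum. By the Erd\H os--R\'enyi form of the Borel--Cantelli lemma, almost surely infinitely many $E_k$ occur.

On $E_k$, let $N$ be least with $\tau_N\ge t$. For large $k$ we have $N=t+o(t/\ln_2t)\le2^{k+3}$ and $f(N)=\lambda_k+o(1)$. Since $tz_k\le(z_k+2)|I|$,
\[\Gamma_{f(N)}(\tau_N)\ge(z_k+3-o(1))|I|\ge Ny(N)+(1-o(1))2^k.\]
Lemma \ref{strong} gives $V_N>N(f(N)+y(N))$. Finally, the choices $y=2\ln_3$ and $y=(2+\eps)\ln_3$ yield the upper limit $5$. \qed

\section{A Result for Convergence in Distribution}

We now prove Theorem \ref{t4}. Choose $1<p\le2$ with $\E|X|^{2p}<\infty$, and take all $x_i=\infty$. Condition (a) holds, and $\E\theta^p<\infty$ by the Burkholder--Davis--Gundy and Doob inequalities. We use the von Bahr--Esseen inequality \cite{BE}: $\E|\sum Y_i|^p\le2\sum\E|Y_i|^p$ for independent mean zero $Y_i$.

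Together with Doob's inequality, it gives $\gamma>0$ such that $\max_{i\le T}|\tau_i-i|\le T^{1-\gamma}$ with probability $1-O(T^{-\gamma})$. Gaussian tail bounds show that, with probability $1-O(1/T)$, moving the endpoints of any $I\subseteq[0,2T]$ by at most $T^{1-\gamma}$ changes $B_I^2$ by $O(T^{1-\gamma/2}\ln^2T)$. So for some $c>0$, with probability $1-O(T^{-c})$,
\begin{equation}\label{couple}
\max_{I\subseteq[T]}|S_I^2-B_I^2|+|G_T-\Gamma_{f(T)}(T)|+|\Gamma_{f(T)}(\tau_T)-\Gamma_{f(T)}(T)|+|\tau_T-T|\le T^{1-c}.
\end{equation}

For $b=2^n$ put $Y_b=V_b/b-f(b)$. Lemma \ref{upper}, Theorem \ref{lower} and \eqref{couple} give
\[\PP\big[|bY_b-\Gamma_{f(b)}(b)|>\eps b\big]=O(n^{-3/2})\]
for each $\eps>0$. Hence by Lemma \ref{gain} and \eqref{ode}, for $x>0$,
\begin{equation}\label{levy}
\ln b\;\PP[Y_b>x]\to\Pi(x):=\int_0^1\frac{1-v}{v^2}e^{-x/(2v)}dv\le\frac2x,\qquad\ln b\;\PP[Y_b<-x]\to0.
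\end{equation}

A \emph{defect of scale $\ell$} is a variable $D=V(J\cup J')-V(J)-V(J')\ge0$, where $J,J'$ are consecutive integer intervals with $|J'|\le|J|=\ell$.

\begin{lemma}\label{def}
Fix $q\ge1/2$ and $H\ge0$. Defects of scale $\ell=2^n$ satisfy $\E\min(D/\ell,n^H)^q=O(1/n)$, uniformly in $|J'|$.
\end{lemma}

\begin{proof}
The bound \eqref{defect} holds for $V$, with the same proof. By Theorem \ref{lower} and \eqref{couple}, with probability $1-O(n^{-A})$ we have $D\le\Gamma_{f(\ell)-1}(\mathcal X_\ell)+O(\ell n^{-A})$. Take $A=qH+2$ and use \eqref{tail}.
\end{proof}

The next lemma rules out a Gaussian component in the limit.

\begin{lemma}\label{var}
$\displaystyle\lim_{\eps\to0}\limsup_{n\to\infty}\;n\operatorname{Var}(Y_b\I_{|Y_b|\le\eps})=0$, where $b=2^n$.
\end{lemma}

\begin{proof}
Let $Y^*$ be an independent copy of $Y_b$. Twice the variance is at most
\[\E\min((Y_b-Y^*)^2,4\eps^2)+2\eps^2\,\PP[|Y_b|>\eps].\]
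By \eqref{levy}, the second term is $O(\eps/n)$. So it suffices to find constants $c_b$, possibly depending on $\eps$, with
\[\E\min((V_b/b-c_b)^2,\eps^2)\le\big(C\eps\ln(1/\eps)+o(1)\big)/n.\]
Repeated halving gives $V_b=U_1+U_2+U_3$. Here $U_1$ is the sum of $V$ over dyadic blocks of length $b_0\asymp b/n^H$. The term $U_2$ is the sum of the defects of scales $b_0\le\ell\le\eps b$, and $U_3$ is the sum of the larger ones. We bound the three separately.

Every integer interval in $[b_0]$ is a disjoint union of $O(n)$ dyadic intervals $Q$. So $V_{b_0}\le Cn\sum_QS_Q^2$, where the sum runs over all dyadic $Q\subseteq[b_0]$. Rosenthal's inequality gives $\|S_Q^2\|_p\le C|Q|$, and hence $\|V_{b_0}\|_p\le Cn^2b_0$. By the von Bahr--Esseen inequality,
\[\E|(U_1-\E U_1)/b|^p\le Cn^{2p-H(p-1)},\]
which is $o(1/n)$ when the constant $H$ is large.

In $U_2$ replace each $D$ by $\min(D,b)$, whose second moment is $O(\ell^2/n)$ by Lemma \ref{def}. This changes the sum with probability at most $\sum_\ell(b/\ell)\,C\ell^2/(nb^2)=O(\eps/n)$. Defects of one scale are independent, so the modified sum has standard deviation at most $\sum_\ell C\sqrt{b\ell/n}=O(b\sqrt{\eps/n})$.

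Finally, Lemma \ref{def} with $q=1$ gives
\[\E\min((U_3/b)^2,\eps^2)\le\eps\,\E\min(U_3/b,1)\le C\eps\ln(1/\eps)/n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Put $u=N/\ln N$, fix $A\ge2$, and let $b\in[Au,2Au)$ be a power of two. Cut $[N]$ into $m$ blocks $J_j$ of length $b$ and a remainder $J_0$ of length $r<b$. Merging the blocks dyadically gives
\[V_N=\sum_{j=1}^mV(J_j)+V(J_0)+\Delta,\]
where $\Delta$ consists of at most $N/\ell$ defects of each dyadic scale $\ell\in[b,N]$. By Theorem \ref{t2}, $(V(J_0)-rf(r))/u\to0$ in probability. By Lemma \ref{def} with $q=1/2$,
\[\E\min(\Delta/u,1)\le\sum_\ell\frac N\ell\Big(\frac\ell u\Big)^{1/2}\frac C{\ln N}\le CA^{-1/2}.\]

Up to a constant shift, $u^{-1}\sum_{j\ge1}V(J_j)$ is a sum of $m$ independent copies of $Y=(b/u)Y_b$. Pass to a subsequence along which $b/u\to a\in[A,2A]$, so that $m\sim a^{-1}\ln b$. By \eqref{levy}, $m\PP[Y<-x]\to0$ and
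\[m\PP[Y>x]\to\Lambda_a(x,\infty):=\frac{\Pi(x/a)}a=\int_0^a\Big(1-\frac va\Big)e^{-x/(2v)}\frac{dv}{v^2}.\]
By Lemma \ref{var}, $\lim_{\eps\to0}\limsup m\operatorname{Var}(Y\I_{|Y|\le\eps})=0$. These are the conditions of the classical limit theorem for triangular arrays \cite[\S25]{GK}. It says that the sum, centered by $m\E[Y;|Y|\le1]$, converges to the law with characteristic exponent
\[\int_0^\infty(e^{itx}-1-itx\I_{x\le1})\,\Lambda_a(dx).\]

As $a\to\infty$, the density of $\Lambda_a$ increases to $2x^{-2}$. The exponent therefore tends to $-\pi|t|-2it\ln|t|+ic_0t$ for a real constant $c_0$. So for each $A$ there are constants $m_{N,A}$ such that the L\'evy distance from the law of $(V_N-m_{N,A})/u$ to the stated stable law has an upper limit in $N$ that tends to $0$ as $A\to\infty$. Take $m_N=m_{N,A(N)}$ with $A(N)\to\infty$ sufficiently slowly.
\end{proof}

\appendix
\section{Proof of Lemma \ref{thin}}\label{app}

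A box of scale $1$ is covered by $\lceil1/h\rceil$ time translates of the given set. So the lower bound follows from \eqref{two}.

For the upper bound, cover the set by $O(hu^2)$ squares of side $1/(4u)$. The intervals $I$ in one square contain a common interval $I_0$ with $|I_0|\ge1/2$. They satisfy $|B_I|\le|B_{I_0}|+\zeta/\sqrt u$, where $\zeta$ is independent of $B_{I_0}$ and is the sum of the maximal absolute values of two Brownian motions on $[0,1/4]$. Thus $\xi_I^2>u$ forces $|\xi_{I_0}|>\sqrt u-2\zeta/\sqrt u$.

For all $z\ge0$,
\[\PP\big[|\xi_{I_0}|>\sqrt u-z/\sqrt u\big]\le Cu^{-1/2}e^{-u/2+2z}.\]
This is the Gaussian tail bound when $z\le u/2$, and it is trivial otherwise. Since $\E e^{4\zeta}<\infty$, each square contributes $O(u^{-1/2}e^{-u/2})$. The total is $O(hg(u))$. \qed

\end{document}
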